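\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsfonts, amsthm}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}

\newcommand{\Cbb}{{\mathbb C}}
\newcommand{\Qbb}{{\mathbb Q}}
\newcommand{\Pbb}{{\mathbb P}}
\newcommand{\Ocal}{{\mathcal O}}
\newcommand{\Ccal}{{\mathcal C}}
\newcommand{\Vcal}{{\mathcal V}}
\newcommand{\Ecal}{{\mathcal E}}
\newcommand{\mfr}{{\mathfrak m}}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title{Jets and Seshadri constants of smooth spherical varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a line bundle on a smooth projective spherical variety is
$k$-jet ample exactly when it has degree at least $k$ on every curve,
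and we compute the Seshadri constants of nef line bundles along all
closed orbits. This extends theorems of S.~Di Rocco on toric varieties
and gives the optimal Fujita-type bound for jets of every order.
\end{abstract}

~\\

Let $L$ be a line bundle on a smooth complex projective variety $X$ of
dimension $d\geq 1$. It {\it generates $k$-jets} at a point $x$ if
$H^0(X,L)$ surjects onto $L\otimes\Ocal_X/\mfr_x^{k+1}$. It is {\it
$k$-jet ample} \cite{BS93} if the map
\begin{equation}\label{eval}
H^0(X,L)\lra H^0(X,L\otimes\Ocal_X/\mfr_{x_0}\cdots\mfr_{x_k})
\end{equation}
is surjective for all points $x_0,\dots,x_k$, distinct or not. When
$L$ is nef, write $s(L,x)$ for the largest $k\geq -1$ such that $L$
generates $k$-jets at $x$, and put
$$\varepsilon(L,x):=\inf_{C\ni x}\frac{L.C}{\operatorname{mult}_xC},
\qquad \ell(L,x):=\min_{C\ni x}\,L.C,$$
where $C$ runs over irreducible curves. The first number is the {\it
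Seshadri constant} of $L$ at $x$, and one always has
\begin{equation}\label{easy}
s(L,x)\leq\varepsilon(L,x)\leq\ell(L,x)
\end{equation}
(see \cite[Section 6]{De92}). Recall that $X$ is {\it spherical} under
a connected reductive group $G$ if a Borel subgroup of $G$ has an open
orbit in $X$. Our main result is the following.

\begin{teo}\label{Theo}
Let $L$ be a nef line bundle on a smooth projective spherical
$G$-variety $X$.

(i) At every point $y$ of a closed $G$-orbit,
$$s(L,y)=\varepsilon(L,y)=\ell(L,y).$$

(ii) Let $k\geq 1$. Then $L$ is $k$-jet ample if and only if
$L.C\geq k$ for every irreducible curve $C$ stable under a given Borel
subgroup.

In particular, the minimum of $\varepsilon(L,x)$ over $x\in X$ is an
integer, equal to the least degree of $L$ on a curve.
\end{teo}

\begin{cor}\label{Cor}
Let $X$ be a smooth projective spherical variety of dimension $d$, and
let $k\geq 1$.

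(i) If $L.C\geq d+1+k$ for all curves $C$, then $K_X+L$ is $k$-jet
ample. This applies to $L=(d+1+k)A$ for any ample $A$.

(ii) If $X$ is Fano, its pseudo-index is the largest $k$ for which
$-K_X$ is $k$-jet ample, and it is the least Seshadri constant of
$-K_X$.
\end{cor}

For toric varieties, Theorem \ref{Theo} is due to S.~Di Rocco
\cite{DR99}. The case $k=1$ of (ii) is the analogue of M.~Demazure's
theorem that ample line bundles on smooth toric varieties are very
ample \cite{Dz70}. That theorem was extended to horospherical
varieties by B.~Pasquier \cite{Pa08} and to wonderful varieties by
G.~Pezzini \cite{Pe07}. Our concern is with jets of arbitrary order
and with the local statement (i). Neither is a formal consequence of
very ampleness: in (ii) we are given no decomposition of $L$ into $k$
ample line bundles, and in (i) the bundle need not be ample at all.
The bound in Corollary \ref{Cor} (i) is attained by $\Pbb^d$, and for
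$k=1$ it is the one conjectured by T.~Fujita for all smooth projective
varieties \cite{Fu87}. We prove nothing about projective normality,
which for toric varieties is Oda's conjecture.

The proof constructs local coordinates whose poles are bounded by the
$\Qbb$-divisor $\frac1kL$. As in the work of C.~Casagrande
\cite{Ca06} and B.~Pasquier \cite{Pa10} on the pseudo-index, lattice
distances in a polytope are bounded from below by degrees of invariant
curves. As in \cite{Pe07}, immersivity is tested on the tangent space
at a point fixed by a Borel subgroup. We begin with the facts on
spherical varieties that will be needed; general references are
\cite{Kn91} and \cite{Ti11}.
~\\

After passing to a finite cover, we assume that $G$ is the product of
a torus and a simply connected semisimple group, so that every line
bundle on $X$ can be linearized. Fix opposite Borel subgroups $B$ and
$B^-$, with common maximal torus $T$. For a root $\beta$, we denote by
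$\check\beta$ its coroot, by $U_\beta$ its root subgroup and by
$e_\beta$ a root vector.

Let $M$ be the lattice of weights of the $B$-eigenvectors in
$\Cbb(X)$. For $\chi\in M$, the eigenvector $f_\chi$ of weight $\chi$
is unique up to a scalar. A $B$-stable prime divisor $D$ defines a
linear form $v_D$ on $M$ by $\langle v_D,\chi\rangle=
\operatorname{ord}_Df_\chi$. We linearize $\Ocal_X(D)$ and call
$\omega_D$ the weight of its canonical section. This weight is
dominant, and for every $\chi\in M$ and every root $\beta$ we have
\begin{equation}\label{weights}
\langle\chi,\check\beta\rangle=\sum_D\langle v_D,\chi\rangle\,
\langle\omega_D,\check\beta\rangle .
\end{equation}

The $G$-invariant $\Qbb$-valued valuations of $\Cbb(X)$ form a cone
$\Vcal$ of full dimension in $\operatorname{Hom}(M,\Qbb)$. Its facets
are given by inequalities $\langle v,\sigma\rangle\leq 0$, where the
$\sigma$ are primitive elements of $M$ called {\it spherical roots}.
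Two distinct spherical roots make a non-acute angle for a scalar
product invariant under the Weyl group \cite{Br90}. We also use the
following consequence of D.~Luna's description of the divisors moved
by a simple root (see \cite{Lu97}, \cite{Lu01} and \cite[Section
30]{Ti11}).
\begin{description}
\item[(L)] For a simple root $\alpha$, one has
$\sum_D\langle\omega_D,\check\alpha\rangle\leq 2$. If equality holds,
then one of $\alpha$ and $2\alpha$ is a spherical root $\sigma$, and
$\langle v_D,\sigma\rangle\leq 0$ whenever
$\langle\omega_D,\check\alpha\rangle=0$.
\end{description}

Now fix a closed orbit $Y$, and let $y$ be its unique $B^-$-fixed
point. Let $P\supset B$ be the parabolic subgroup opposite to $G_y$,
let $P^u$ be its unipotent radical, and let $H:=P\cap G_y$. We write
$\Phi$ for the set of roots of $P^u$, and $\Delta$ for the set of
$B$-stable prime divisors which do not contain $Y$. Let $X_0$ be the
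complement of these divisors. By the local structure theorem
\cite{BLV86} and the slice theorem \cite{Lu73}, there is a
$P$-equivariant isomorphism
$$X_0\simeq P^u\times V,$$
where $V$ is a spherical $H$-module, $y=(1,0)$ and $Y\cap
X_0=P^u\times\{0\}$. Using the exponential of $P^u$, we identify
$X_0$, $H$-equivariantly, with the vector space
$T_yX=\mathfrak p^u\oplus V$. Thus a weight of $T_yX$ is a root in
$\Phi$ or a weight of $V$.

The regular $B$-eigenfunctions on $X_0$ are polynomials on $V$. The
weights $\chi_1,\dots,\chi_r$ of the irreducible ones form a basis of
$M$. The dual basis consists of the $v_D$ with $D\supset Y$, and it
spans a cone $\Ccal_Y$. As $Y$ varies, the cones $\Ccal_Y\cap\Vcal$
have full dimension and disjoint interiors, and they cover $\Vcal$. We
say that $\chi_i$ is a {\it wall} if it defines a facet of
$\Ccal_Y\cap\Vcal$ that meets the interior of $\Vcal$. Every extremal
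ray of the dual cone of $\Ccal_Y\cap\Vcal$ is therefore spanned by a
wall or by the opposite of a spherical root.

Since $X_0$ is an affine space, every class in
$\operatorname{Pic}(X)_\Qbb$ is represented by a unique
$$\delta=\sum_{D\in\Delta}n_DD.$$
We put $n_D:=0$ if $D\supset Y$, and
$$\lambda:=\sum_Dn_D\omega_D,\qquad
Q:=\{\chi\in M_\Qbb\mid\forall D,\ \langle v_D,\chi\rangle\geq -n_D\}.$$
For $\beta\in\Phi$, the curve $C_\beta:=\overline{U_\beta y}$ is a
projective line, and $\delta.C_\beta=\langle\lambda,\check\beta\rangle$.

If $\delta$ is ample, a multiple of it has a $B$-eigensection which
does not vanish at $y$. The corresponding function on $X_0$ has weight
zero, so that all the $n_D$ are non-negative. By continuity, this
remains true if $\delta$ is nef. Finally, we need a result of M.~Brion
\cite[3.2 and 3.3]{Br93}.
\begin{description}
\item[(B)] For every wall $\chi$, there is an irreducible curve $C$
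through $y$ such that, for every ample $\delta$, the point
$(\delta.C)\chi$ is a vertex of $Q$.
\end{description}

Theorem \ref{Theo} will be deduced from the next statement.

\begin{prop}\label{coord}
Suppose that the $\Qbb$-divisor $\delta$ is nef, and that
$\delta.C\geq 1$ for every irreducible curve $C$ through $y$.

(i) There are local coordinates $t_1,\dots,t_d\in\Cbb[X_0]$ centered
at $y$ such that $\operatorname{div}(t_j)+\delta\geq 0$ for all $j$.

(ii) Every closed orbit $Y'\neq Y$ lies in a divisor $D\in\Delta$
with $n_D\geq 1$.
\end{prop}

\begin{rem}
In the toric case one takes $t_j=f_{\chi_j}$. In general,
$B$-eigenfunctions cannot be used, even in directions normal to $Y$.
For example, let $Y$ be the conic stable under $\operatorname{SL}_2$
in $\Pbb^2$, and let $\delta$ be its $B$-stable tangent line. Then the
equation of $Y$ in $X_0$ has a double pole along $\delta$. We will see
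that this does not happen in a direction which lifts to a
$B^-$-stable line of $T_yX$.
\end{rem}

Both conclusions of the proposition depend only on
$\lfloor\delta\rfloor$, which is unchanged when a small ample divisor
supported on $\Delta$ is added to $\delta$. So, until the proposition
is proved, {\it we assume that $\delta$ is ample and has degree at
least $1$ on every curve through $y$}. Since $0\in Q$, it follows from
(B) that
\begin{equation}\label{walls}
\mbox{every wall belongs to }Q.
\end{equation}

Choose $N>0$ such that $N\delta$ is very ample, and embed $X$ in the
space of lines of the $G$-module $\Ecal:=H^0(X,N\delta)^*$. We write
$\hat x\in\Ecal$ for a non-zero vector above $x\in X$. The vector
$\hat y$ has weight $-N\lambda$. Let $\Gamma$ be an irreducible
$T$-stable curve which is smooth at $y$, with tangent weight $\nu\neq
0$. Its normalization is parametrized by a polynomial map
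\begin{equation}\label{param}
\hat x(t)=\sum_{i=0}^{N\delta.\Gamma}t^i\hat x_i,\qquad
\hat x_i\mbox{ of weight }-N\lambda+i\nu,
\end{equation}
whose first and last coefficients are non-zero.

Our main examples of such curves are the closures $\Gamma_w$ of the
lines $\Cbb w\subset X_0$, where $w\in T_yX$ is a $T$-eigenvector of
weight $\nu\neq 0$. For a positive root $\beta$, let $\xi_\beta$ be
the vector field of $e_{-\beta}$. It is polynomial on $X_0$, it
vanishes at $y$, and its linear part is the action of $e_{-\beta}$ on
$T_yX$. Hence
\begin{equation}\label{taylor}
\xi_\beta(tw)=\sum_{j\geq 1}t^jw_j,\qquad w_1=e_{-\beta}w,\qquad
w_j\in T_yX\mbox{ of weight }j\nu-\beta.
\end{equation}

\begin{lem}\label{fixed}
If $\beta\in\Phi$ and $\xi_\beta$ vanishes on $\Gamma_w$, then
$\delta.C_\beta\geq\langle\nu,\check\beta\rangle$.
\end{lem}

\begin{proof}
The group $U_{-\beta}$ fixes $\Gamma_w$ pointwise, so it fixes all the
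coefficients in (\ref{param}). The weight of the last one then pairs
non-positively with $\check\beta$. This means that
$\langle\lambda,\check\beta\rangle\geq
(\delta.\Gamma_w)\langle\nu,\check\beta\rangle$. We conclude because
$\delta.\Gamma_w\geq 1$ and $\delta.C_\beta>0$.
\end{proof}

To apply this lemma, we have to know that $V$ has few weights in a
given line or plane. For a subspace $E$ of the space of rational
characters of $T$, let $V_E$ be the sum of the weight spaces of $V$
with weight in $E$.

\begin{lem}\label{few}
The dimension of $V_E$ is at most $\dim E$ plus the number of positive
roots $\gamma\in E$ of $H$ such that $U_\gamma$ acts non-trivially on
$V_E$.
\end{lem}

\begin{proof}
Let $S\subset T$ be the largest subtorus on which $E$ vanishes, so
that $V_E=V^S$. The group $B\cap H$ has finitely many orbits in $V$
\cite{Br86}. A comparison of tangent spaces shows that, in each of
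them, the connected components of the set of $S$-fixed points are
orbits of the centralizer of $S$ in $B\cap H$. This centralizer has
thus an open orbit in $V_E$. It is generated by $T$ and by the
$U_\gamma$, for the positive roots $\gamma\in E$ of $H$, and $S$ acts
trivially.
\end{proof}

We first study the weights which are proportional to a root.

\begin{lem}\label{surface}
Let $\beta\in\Phi$, and suppose that $\nu=\frac m2\beta$ is a weight
of $V$. Then $V_{\Qbb\beta}$ is a line. Let $\Sigma$ be the connected
component through $y$ of the fixed locus of $(\ker\beta)^0$. It is a
smooth projective surface, and the following hold.

(i) If $m=2$ or $m=4$, then $\delta.C_\beta\geq 2$.

(ii) If $m=1$ or $m=2$, then $\Sigma$ contains an irreducible
$T$-stable curve $\Gamma$, smooth at $y$ with tangent weight $\nu$,
such that $m\,\delta.\Gamma\leq\delta.C_\beta$.
\end{lem}

\begin{proof}
No root of $H$ is proportional to $\beta$, so $V_{\Qbb\beta}$ is a
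line by Lemma \ref{few}. Then $\Sigma\cap X_0$ is a plane with weights
$\beta$ and $\nu$, and $\Sigma$ is a smooth rational surface. It is
stable under the subgroup generated by $U_{\pm\beta}$, of which
$C_\beta$ is an orbit. The normal bundle of this orbit has weight
$\nu$ at $y$, so $C_\beta^2=m$.

Let $m\in\{1,2,4\}$ and $e:=\min(m,2)$. We have
$h^0(\Sigma,C_\beta)=m+2$, while multiplicity at least $e$ at $y$
imposes $e(e+1)/2$ linear conditions. So the linear system $|C_\beta|$
has a $T$-stable member $A\neq C_\beta$ of multiplicity at least $e$
at $y$. In our plane, one weight is a positive integral multiple of
the other, so every irreducible $T$-stable curve through $y$ is smooth
there. Therefore $A$ has at least $e$ components through $y$, counted
with multiplicity. If $\Gamma$ is one of least degree, then
$$\delta.C_\beta=\delta.A\geq e\,\delta.\Gamma\geq e.$$
This gives (i) and the inequality in (ii). If $m=2$, the tangent
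weight of $\Gamma$ is $\beta=\nu$. If $m=1$, then $A$ does not contain
$C_\beta$ and $A.C_\beta=1$. Thus $\Gamma$ is transversal to
$C_\beta$, and its tangent weight is again $\nu$.
\end{proof}

This already shows that $\lfloor\delta\rfloor$ is ample on $Y$.

\begin{lem}\label{floor}
For every simple root $\alpha\in\Phi$, there exists $D\in\Delta$ with
$\langle\omega_D,\check\alpha\rangle>0$ and $n_D\geq 1$.
\end{lem}

\begin{proof}
Put $c_D:=\langle\omega_D,\check\alpha\rangle$, and assume that
$n_D<1$ whenever $c_D>0$. By (L),
\begin{equation}\label{two}
1\leq\delta.C_\alpha=\sum_{D\in\Delta}n_Dc_D<\sum_{D\in\Delta}c_D\leq 2.
\end{equation}
The last sum is thus $2$, and $c_D=0$ for all $D\supset Y$. By (L)
again, some $\sigma\in\{\alpha,2\alpha\}$ is a spherical root, and
$-\sigma$ is a non-negative integral combination of the $\chi_i$.

Let $\chi$ be a wall. By (\ref{walls}), if $c_D>0$, the integer
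$\langle v_D,\chi\rangle$ is greater than $-1$. So
$\langle\chi,\check\alpha\rangle\geq 0$ by (\ref{weights}). We also
have $\langle-\sigma',\check\alpha\rangle\geq 0$ for every spherical
root $\sigma'\neq\sigma$. But $-\sigma$ lies in the dual cone of
$\Ccal_Y\cap\Vcal$, and it pairs negatively with $\check\alpha$. Hence
it spans an extremal ray of this cone. The cone contains all the
$\chi_i$ and $\sigma$ is primitive, so $-\sigma=\chi_i$ for some $i$.

Take a valuation $v$ in the relative interior of the corresponding
facet of $\Ccal_Y\cap\Vcal$. Then $v(f_{\chi_i})=0$, and
$v(f_{\chi_j})>0$ for $j\neq i$. Suppose that $f_{\chi_i}$ is not a
linear form on $V$. Then $v$ is positive on all highest weight vectors
of $V^*$, hence on $V^*$ by invariance. It is then positive on the
polynomial $f_{\chi_i}$, which has no constant term, and this is
absurd. So $f_{\chi_i}$ is linear and $\sigma$ is a weight of $V$.
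Lemma \ref{surface} (i) gives $\delta.C_\alpha\geq 2$, which
contradicts (\ref{two}).
\end{proof}

We turn to the normal directions. In the next two lemmas, $w\in T_yX$
is a $B^-$-eigenvector which does not lie in $T_yY$, and $\nu$ is its
weight. The component of $w$ in $V$ is a lowest weight vector for $H$.
Consequently $\nu\neq 0$, and $f_{-\nu}$ is a linear form on $V$ which
does not vanish on this component.

\begin{lem}\label{dominant}
The weight $\lambda-\nu$ is dominant.
\end{lem}

\begin{proof}
If $\alpha$ is a simple root of $H$, then
$\langle\lambda,\check\alpha\rangle=0$ and
$\langle\nu,\check\alpha\rangle\leq 0$. Let $\alpha\in\Phi$ be simple,
and put $m:=\langle\nu,\check\alpha\rangle$. We must show that
$\delta.C_\alpha\geq m$, and we may assume that $m\geq 2$. We expand
$\xi_\alpha$ along $\Gamma_w$ as in (\ref{taylor}); here $w_1=0$.

Suppose first that $\nu$ is proportional to $\alpha$. If $m=2$, we use
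Lemma \ref{surface} (i). If $m\geq 3$, note that the only weights of
$T_yX$ in $\Qbb\alpha$ are $\alpha$ and $\nu$. Neither has the form
$j\nu-\alpha$ with $j\geq 2$, so Lemma \ref{fixed} applies.

From now on, $\alpha$ and $\nu$ span a plane $E$.\\

Step 1: we make two remarks on weights in $E$. Let $\mu$ be a
character of $T$, not proportional to $\alpha$, with
$\langle\mu,\check\alpha\rangle\geq 2$.

(a) {\it For $j\geq 2$, the character $j\mu-\alpha$ is not a root.}
Otherwise, call this root $\beta$. From
$j\langle\mu,\check\alpha\rangle-2=\langle\beta,\check\alpha\rangle\leq
3$ we get $j=2$ and $\langle\beta,\check\alpha\rangle=2$. Then
$\langle\alpha,\check\beta\rangle=1$ and
$2\langle\mu,\check\beta\rangle=3$, which is impossible.

As $\alpha$ is not in the span of the roots of $H$, the plane $E$
contains at most one pair $\pm\gamma$ of roots of $H$. Decompose $V_E$
into irreducible summands under the group generated by $T$ and, if
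$\gamma$ exists, by $U_{\pm\gamma}$. By Lemma \ref{few}, $\dim V_E\leq
3$, and in case of equality some summand has dimension at least $2$.

(b) {\it If $\mu$ and $p\mu-q\alpha$, with $p\geq 2$ and $q\geq 1$,
are weights of the same summand, then
$(p-1)\langle\mu,\check\alpha\rangle<2q$.} Indeed, choose the sign of
$\gamma$ so that
\begin{equation}\label{string}
(p-1)\mu=q\alpha+c\gamma\qquad\mbox{with }c\geq 1.
\end{equation}
The summand has dimension at most $3$, so
$\langle\mu,\check\gamma\rangle\leq 0$. Pairing (\ref{string}) with
$\check\gamma$ gives $\langle\alpha,\check\gamma\rangle<0$. Pairing it
with $\check\alpha$ then gives the inequality.\\

Step 2: if $\xi_\alpha$ vanishes on $\Gamma_w$, we are done by Lemma
\ref{fixed}. If not, let $w':=w_j$ be the first non-zero coefficient.
Then $j\geq 2$, and the weight $\nu':=j\nu-\alpha$ of $w'$ satisfies
$$\langle\nu',\check\alpha\rangle=jm-2\geq m.$$
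By Lemma \ref{fixed}, it suffices to prove that $\xi_\alpha$ vanishes
on $\Gamma_{w'}$. By (a), $\nu'$ is a weight of $V$. By (b), no
summand has both weights $\nu$ and $\nu'$.

The coefficients of $\xi_\alpha$ along $\Gamma_{w'}$ have weights
$$\nu_i:=i\nu'-\alpha=ij\nu-(i+1)\alpha\qquad(i\geq 1).$$
We claim that no $\nu_i$ is a weight of $V$. Otherwise $\nu$, $\nu'$
and $\nu_i$ are the three distinct weights of $V_E$, and $\nu_i$
shares a two-dimensional summand with $\nu'$ or with $\nu$. The first
possibility is excluded by (b) if $i\geq 2$, and by the equality
$\nu'-\nu_1=\alpha$ if $i=1$. In the second, (b) gives
$(ij-1)m<2(i+1)$, whence $i=1$ and $j=2$. Then (\ref{string}) reads
$\nu=2\alpha+\gamma$, so that $\langle\nu,\check\gamma\rangle$ is
even. This cannot happen in a two-dimensional summand, and the claim
follows.

For $i\geq 2$, the character $\nu_i$ is not a root either, by (a). So
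it only remains to prove that $e_{-\alpha}w'=0$, and we may suppose
that $\beta:=\nu_1=j\nu-2\alpha$ belongs to $\Phi$.\\

Step 3: we have $jm=4+\langle\beta,\check\alpha\rangle\leq 7$, so
$j\leq 3$. If $j=3$, then $m=2$ and
$\langle\beta,\check\alpha\rangle=2$. This gives
$\langle\alpha,\check\beta\rangle=1$ and
$3\langle\nu,\check\beta\rangle=4$, which is impossible. Hence $j=2$.

Consider $\xi_\beta$ along $\Gamma_w$. Its linear term is
$e_{-\beta}w=0$, and its quadratic term has weight
$2\nu-\beta=2\alpha$. This is not a root. If it were a weight of $V$,
it would be the third weight of $V_E$ and would lie in a
two-dimensional summand, although
$\langle 2\alpha,\check\gamma\rangle$ is even. Therefore
$$\xi_\alpha(tw)=t^2w'+O(t^3),\qquad \xi_\beta(tw)=O(t^3).$$
Now $\alpha+\beta=\nu'$ is not a root, so $e_{-\alpha}$ and
$e_{-\beta}$ commute. The coefficient of $t^2$ in
$[\xi_\alpha,\xi_\beta](tw)=0$ yields $e_{-\beta}w'=0$.

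View $T_yX$ as a subspace of $\Ecal/\Cbb\hat y$, compatibly with the
unipotent radical of $B^-$. Lift $w'$ to a vector $\hat w\in\Ecal$ of
weight $-N\lambda+\alpha+\beta$. Then $e_{-\beta}\hat w=0$. Since
$\beta$ is not a weight of $V$, we also have $e_{-\alpha}\hat
w=\kappa\,e_\beta\hat y$ for some scalar $\kappa$. Thus
$$0=e_{-\alpha}e_{-\beta}\hat w=e_{-\beta}e_{-\alpha}\hat w
=\kappa\,e_{-\beta}e_\beta\hat y.$$
The vector $e_{-\beta}e_\beta\hat y$ is non-zero because
$\langle\lambda,\check\beta\rangle>0$. So $\kappa=0$, that is,
$e_{-\alpha}w'=0$.
\end{proof}

To pass from dominance to a bound on poles, we use the moment map.
Choose a maximal compact subgroup of $G$ containing that of $T$, and
an invariant Hermitian product $(\cdot\,,\cdot)$ on $\Ecal$. Define
$\Psi:X\lra\mathfrak g^*$ by
$$\Psi(x)(\zeta):=-\frac{(\zeta\hat x,\hat x)}{N(\hat x,\hat x)}.$$
We identify $\mathfrak t^*$ with the space of linear forms which
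vanish on all root vectors, so that $\Psi(y)=\lambda$. By a theorem of
D.~Mumford (\cite[Appendix]{Ne84}, see also \cite{Br87}), a rational
dominant weight $\eta$ lies in $\Psi(X)$ if and only if, for some
$n>0$, the space $H^0(X,n\delta)$ contains a $B$-eigenvector of weight
$n\eta$. In our notation, this means that $\eta\in\lambda+Q$.

\begin{lem}\label{poles}
We have $-\nu\in Q$, that is,
$\operatorname{div}(f_{-\nu})+\delta\geq 0$.
\end{lem}

\begin{proof}
By Lemma \ref{dominant}, it is enough to find $x\in X$ with
$\Psi(x)=\lambda-\nu$. By (\ref{param}), as $x$ runs over $\Gamma_w$,
the restriction of $\Psi(x)$ to $\mathfrak t$ runs over the segment
from $\lambda$ to $\lambda-(\delta.\Gamma_w)\nu$. This segment
contains $\lambda-\nu$. Moreover, distinct weight spaces of $\Ecal$
are orthogonal, so $\Psi(x)$ vanishes on $e_\beta$ for every root
$\beta$ not proportional to $\nu$. We may thus suppose that $\nu=\frac
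m2\beta$ for a positive root $\beta$.

If $\xi_\beta$ vanishes on $\Gamma_w$, then $e_{-\beta}\hat x=0$ for
$x\in\Gamma_w$. So $\Psi(x)$ vanishes on $e_{-\beta}$, and on
$e_\beta$ by adjunction, and we are done. This is the case when
$\beta$ is a root of $H$, because $H$ acts linearly on $X_0$.

There remains the case where $\beta\in\Phi$ and some $w_j$ in
(\ref{taylor}) is non-zero. Then $j\geq 2$, and $j\nu-\beta$ is equal
to $\beta$ or to $\nu$ by Lemma \ref{surface}. So $jm=4$ or
$(j-1)m=2$, and $m$ is $1$ or $2$. Take $\Sigma$ and $\Gamma$ as in
Lemma \ref{surface} (ii).

For $x\in\Sigma$, the weights occurring in $\hat x$ lie in
$-N\lambda+\Qbb\beta$. Hence $\Psi(x)$ agrees with $\lambda$ on
$\ker\beta\subset\mathfrak t$, and it vanishes on all root vectors
except possibly $e_{\pm\beta}$. The compact form of the subgroup
generated by $U_{\pm\beta}$ then moves $\Psi(x)$ to a unique point
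$\lambda-\tau(x)\nu$ which pairs non-negatively with $\check\beta$.
This point lies in $\Psi(X)$, and $\tau$ is a continuous real function
on $\Sigma$ with $\tau(y)=0$. At the other $T$-fixed point $z$ of
$\Gamma$, we have $\Psi(z)=\lambda-(\delta.\Gamma)\nu$. Since
$m\,\delta.\Gamma\leq\langle\lambda,\check\beta\rangle$, we get
$\tau(z)=\delta.\Gamma\geq 1$. As $\Sigma$ is connected, $\tau$ takes
the value $1$.
\end{proof}

We can now put these lemmas together.

\begin{proof}[Proof of Proposition \ref{coord}]
(i) The space $R:=H^0(X,\lfloor\delta\rfloor)$ consists of regular
functions on $X_0$ and contains the constants. It defines a
$G$-equivariant rational map from $X$ to a projective space, which is
regular at $y$. The kernel of its differential,
$$W:=\{w\in T_yX\mid\forall f\in R,\ df(w)=0\},$$
is therefore stable under $B^-$. We have to show that $W=0$.

By Lemma \ref{floor}, the weight $\sum\lfloor n_D\rfloor\omega_D$
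pairs positively with $\check\alpha$ for all simple roots
$\alpha\in\Phi$. So $\lfloor\delta\rfloor$ is very ample on the flag
variety $Y$. The restriction map from $R$ to the simple $G$-module
$H^0(Y,\lfloor\delta\rfloor)$ is non-zero, hence surjective. It
follows that $W\cap T_yY=0$.

If $W\neq 0$, it contains a $B^-$-eigenvector $w\notin T_yY$, of
weight $\nu$. Then $f_{-\nu}\in R$ by Lemma \ref{poles}. But
$df_{-\nu}(w)\neq 0$, a contradiction.

(ii) Let $v$ be in the interior of $\Ccal_{Y'}\cap\Vcal$. It lies in
$\Vcal$ but not in $\Ccal_Y$, so $\langle v,\chi\rangle<0$ for some
wall $\chi$. Now $v$ is a non-negative combination of the $v_D$ with
$D\supset Y'$. One of these divisors thus satisfies $\langle
v_D,\chi\rangle\leq -1$, and (\ref{walls}) gives $n_D\geq 1$. In
particular, $D\in\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Theo} (i)]
We may assume that $y$ is fixed by $B^-$. Represent $L$ by a divisor
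$\delta_L$ supported on $\Delta$. This divisor is effective, so
$s(L,y)\geq 0$. By (\ref{easy}), it remains to show that $L$ generates
$k$-jets at $y$ when $k:=\ell(L,y)$ is positive.

Apply Proposition \ref{coord} to $\delta:=\frac1k\delta_L$. For a
monomial $f=t_1^{a_1}\cdots t_d^{a_d}$ of degree $a\leq k$, we obtain
\begin{equation}\label{monomial}
\operatorname{div}(f)+\delta_L=\sum_{j=1}^da_j
\bigl(\operatorname{div}(t_j)+\delta\bigr)+(k-a)\delta
\geq(k-a)\delta\geq 0.
\end{equation}
So all these monomials are sections of $L$, and they span
$\Ocal_X/\mfr_y^{k+1}$.
\end{proof}

To treat several points at once, we also need the second half of
Proposition \ref{coord}.

\begin{proof}[Proof of Theorem \ref{Theo} (ii)]
The condition is necessary by (\ref{easy}). Conversely, suppose that
it holds. Every curve is rationally equivalent to a non-zero sum of
irreducible curves stable under the given Borel subgroup \cite{Hi84}.
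So $L.C\geq k$ for all curves $C$.

On $X^{k+1}\times X$, consider the subscheme defined by the product of
the ideals of the graphs of the $k+1$ projections. It is finite over
$X^{k+1}$, so the maps (\ref{eval}) are the fibers of a morphism of
coherent sheaves on $X^{k+1}$. The locus where they are not surjective
is therefore closed, and it is $G$-stable. By Borel's fixed point
theorem, it is enough to prove surjectivity when $x_0,\dots,x_k$ are
fixed by $B^-$.

Let $y_1,\dots,y_h$ be the distinct points among them, with
multiplicities $k_1,\dots,k_h$ of sum $k+1$. They lie in distinct
closed orbits. Apply Proposition \ref{coord} at $y=y_1$, with
$\delta=\frac1k\delta_L$ as above. By its second assertion, $\delta$
has multiplicity at least $1$ at each of $y_2,\dots,y_h$. By
(\ref{monomial}), a monomial of degree $a<k_1$ then defines a section
of $L$ which vanishes at $y_i$, for $i\geq 2$, to order at least
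$$k-a\geq k+1-k_1\geq k_i.$$
Hence the image of (\ref{eval}) contains the direct summand
$L\otimes\Ocal_X/\mfr_{y_1}^{k_1}$. The same argument applies to the
other summands, so (\ref{eval}) is surjective.

The last sentence of the theorem follows from (ii) and (\ref{easy}),
the case where the least degree is zero being clear.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
Since $B$ has finitely many orbits in $X$, every irreducible
$B$-stable curve is rational. The pseudo-index, which is the least
anticanonical degree of a rational curve, is thus the least
anticanonical degree of any curve. So (ii) follows from Theorem
\ref{Theo}.

By S.~Mori's bend-and-break \cite{Mo79}, every rational curve is
numerically equivalent to a non-zero sum of rational curves $C$ with
$-K_X.C\leq d+1$. Under the hypothesis of (i), each of these satisfies
$(K_X+L).C\geq k$. So $K_X+L$ has degree at least $k$ on all
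$B$-stable curves, hence on all curves, and it is $k$-jet ample by
Theorem \ref{Theo}.
\end{proof}

\end{document}
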